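\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Linear maximal $L^q$-regularity and the sharp end-point threshold\\
for viscous Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that periodic solutions to $-\Delta u+|Du|^\gamma=f$ in $\R^d$ satisfy
$\|D^2u\|_{L^q}+\||Du|^\gamma\|_{L^q}\le C(d,\gamma,q)\|f\|_{L^q}$ for all $\gamma>1$ and
$\max\{1,q_c\}<q<\infty$, where $q_c=d\frac{\gamma-1}{\gamma}$. At $q=q_c>1$ a weak-type estimate holds for data of any size, while maximal regularity holds for $\|f\|_{L^{q_c}}\le M$ if and only if $M$ is smaller than the best constant of a Sobolev-type inequality. We compute this constant for $\gamma\le2$.
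\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}}. {\footnotesize 35J61, 35F21, 35B65, 35B45}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{hj}
\cH[u]:=-\Delta u+|Du|^\gamma=f,\qquad \gamma>1,
\end{equation}
mainly for $1$-periodic functions on $\R^d$, $d\ge1$. Throughout,
\[
Q=(-1/2,1/2)^d,\qquad p=\frac{\gamma}{\gamma-1},\qquad q_c=\frac dp .
\]
P.-L. Lions conjectured that, for $q>\max\{1,q_c\}$, periodic solutions have the maximal regularity property
\begin{equation}\label{max}\tag{M}
\|f\|_{L^q(Q)}\le M\quad\Longrightarrow\quad
\|\Delta u\|_{L^q(Q)}+\big\||Du|^\gamma\big\|_{L^q(Q)}\le K(M,\gamma,q,d).
\end{equation}
Cirant and Goffi \cite{CG} proved this for $q>\max\{2,q_c\}$. They also showed that \eqref{max} fails at $q=q_c$ for large $M$, and conjectured that it holds there for small $M$. Two questions arise: how does $K$ depend on $M$, and for exactly which $M$ is \eqref{max} true at the end-point? The best possible answer to the first one is the estimate that holds for the Poisson equation,
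\begin{equation}\label{lin}\tag{L}
\|D^2u\|_{L^q(Q)}+\big\||Du|^\gamma\big\|_{L^q(Q)}\le C\,\|f\|_{L^q(Q)} .
\end{equation}
We prove \eqref{lin} in the whole range $\max\{1,q_c\}<q<\infty$, and we answer the second question.

\medskip

The result of \cite{CG} has been extended in several directions. Goffi \cite{G24} treated the subquadratic Dirichlet problem by duality, and Cirant, Goffi and Leonori \cite{CGL} treated quasilinear Neumann problems. Interior estimates for $q>q_c$ were obtained by blow-up, by Cirant and Verzini \cite{CV} for $\gamma>2$ and by Cirant, Kong, Wei and Zeng \cite{CKWZ} for $\gamma\ge d/(d-1)$. Apart from the gradient bounds of \cite{CGL} for $q\ge d$, the constants in these results depend on $\|f\|_{L^q}$ in an implicit way. Estimate \eqref{lin} is known for $d=1$ and for $d=\gamma=q=2$, through integrations by parts that go back to Lions. We refer to the recent note of Goffi \cite{G26}, which lists the general quantitative estimate as an open problem.

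At $q=q_c$, maximal regularity has been obtained for data that are not allowed to concentrate. Equi-integrable families of data are treated in \cite{G24} for $\gamma<2$, in \cite{CGL} for $\gamma>d/(d-2)$, and by Kong \cite{K} for all $\gamma>2$. For $\gamma\le 2$, symmetrization gives sharp smallness conditions for estimates of weak solutions to the Dirichlet problem, see \cite{AFM}. We know of no earlier result that identifies the threshold for \eqref{max}, or that gives the weak-type estimate below.

\medskip

Our proof of \eqref{lin} rests on the pointwise inequality
\begin{equation}\label{point}
|Du|^\gamma\le\eta\,\cM(D^2u)+C_\eta\big(\cM(|f|^s)\big)^{1/s},\qquad s>1,\quad s\ge q_c,
\end{equation}
where $\cM$ is the Hardy-Littlewood maximal operator and $\eta>0$ is arbitrary. To obtain it, we rescale around each point to a radius at which $f$ is small. A compactness argument is then needed only for small data, so its constants do not depend on $f$. This argument follows the scheme of \cite{CV} (blow-up and a Liouville theorem). It is run on a Morrey quantity, as in \cite{CKWZ}, and at the first scale where that quantity reaches a small level, as in \cite{K}.

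The end-point is governed by the following constant. For $q_c>1$, let $\sigma=d/(d-p)$ be the conjugate exponent of $q_c$, and set
\begin{equation}\label{Mstar}
I(m)=\sup_{z\in C^2(\R^d)}\int_{\R^d}m\,\big(\Delta z-|Dz|^\gamma\big),\qquad
M_*=\inf\Big\{\frac{I(m)}{\|m\|_{L^\sigma}}:\ m\in C_c(\R^d),\ m\ge0,\ m\not\equiv0\Big\}.
\end{equation}
The functional $I$ is a dual form of the kinetic energy used in variational Mean Field Games (see e.g. \cite{CKWZ}); for $\gamma=2$ it is the Donsker-Varadhan functional. We show that a concentration of $f^-$ of norm less than $M_*$ leaves no singularity in a blow-up limit. A counting argument on dyadic cubes turns this fact into a linear estimate.

\medskip

These are our results.

\begin{thm}\label{main}
Let $d\ge1$, $\gamma>1$ and $\max\{1,q_c\}<q<\infty$. There exists $C=C(d,\gamma,q)$ such that every solution $u\in W^{2,q}(B_{2R})$ to \eqref{hj} satisfies
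\begin{equation}\label{loc}
\|D^2u\|_{L^q(B_R)}+\big\||Du|^\gamma\big\|_{L^q(B_R)}\le C\big(\|f\|_{L^q(B_{2R})}+R^{\frac dq-p}\big).
\end{equation}
Moreover, \eqref{lin} holds with $C=C(d,\gamma,q)$ for all periodic solutions $u\in W^{2,q}_{\rm loc}(\R^d)$. With $\R^d$ in place of $Q$, it holds for all solutions $u\in W^{2,q}_{\rm loc}(\R^d)$.
\end{thm}

\begin{thm}\label{end}
Assume $q_c>1$. In {\rm(i)} and {\rm(ii)}, let $u\in W^{2,q_c}_{\rm loc}(\R^d)$ be a periodic solution to \eqref{hj}.
\begin{itemize}
\item[\rm(i)] With no restriction on $f$,
\[
\|D^2u\|_{L^{q_c,\infty}(Q)}+\big\||Du|^\gamma\big\|_{L^{q_c,\infty}(Q)}\le C(d,\gamma)\,\|f\|_{L^{q_c}(Q)} .
\]
\item[\rm(ii)] If, for some $r_0>0$, the negative part of $f$ satisfies
\begin{equation}\label{hyp}
\sup_{x\in\R^d}\|f^-\|_{L^{q_c}(B_{r_0}(x))}\le M<M_*,
\end{equation}
then \eqref{lin} holds with $q=q_c$ and $C=C(d,\gamma,M,r_0)$.
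\item[\rm(iii)] There are periodic $u_n\in C^2(\R^d)$ with $\|\cH[u_n]\|_{L^{q_c}(Q)}\le M_*$ and $\||Du_n|^\gamma\|_{L^{q_c}(Q)}\to\infty$.
\item[\rm(iv)] Let $S_p=\inf\big\{\|D\varphi\|_{L^p}^p:\varphi\in C_c^\infty(\R^d),\ \|\varphi\|_{L^{dp/(d-p)}}=1\big\}$ be the Aubin-Talenti constant. Then $0<M_*\le(p-1)^{p-1}S_p$, and $M_*=(p-1)^{p-1}S_p$ if $\gamma\le2$.
\end{itemize}
In particular, \eqref{max} holds at $q=q_c$ if and only if $M<M_*$.
\end{thm}

Condition \eqref{hyp} puts no restriction on $f^+$. It holds uniformly on equi-integrable families, so (ii) contains the end-point estimate of \cite{K}. The constant in Theorem \ref{main} does not depend on the viscosity (Remark \ref{visc}), and we determine its rate of blow-up as $q\downarrow q_c$ (Remark \ref{opt}). The parabolic analogue of \eqref{lin} is false (Remark \ref{par}). One point is left open: for $\gamma>2$ the threshold is exactly the number $M_*$ in \eqref{Mstar}, but we do not know whether it still equals $(p-1)^{p-1}S_p$.

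\section{Proof of the main theorem}

We write $\cM_Rg(x)=\sup_{0<r\le R}\fint_{B_r(x)}|g|$, and $\cM g$ for the supremum over all $r>0$. On periodic functions, $\cM$ satisfies the usual strong and weak type inequalities with norms taken on $Q$. The fundamental solution of $\Delta$ is denoted by $\Gamma$. We set
\[
u_{x,r}(y)=r^{p-2}u(x+ry),\qquad E_u(x,r)=r^{p-1}\fint_{B_r(x)}|Du| .
\]
Then $\cH[u_{x,r}](y)=r^p\,\cH[u](x+ry)$ and $E_{u_{x,r}}(y,t)=E_u(x+ry,rt)$. This scaling preserves the $L^{q_c}$ norms of $\cH[u]$ and $|Du|^\gamma$.

If $q>1$ and $q\ge q_c$, then $W^{2,q}$ embeds into $W^{1,\gamma q}$ on balls, so $\cH:W^{2,q}\to L^q$ is continuous. By density, it suffices to prove all the estimates for $u$ of class $C^2$ (with a slightly larger $M$ in \eqref{hyp}). We always write $f=\cH[u]$.

The main step is the following local form of \eqref{point}.

\begin{lemma}\label{pointl}
Let $s>1$, $s\ge q_c$ and $\eta>0$. There exists $C=C(d,\gamma,s,\eta)$ such that, for $u\in C^2(\overline{B_R(x)})$,
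\[
|Du(x)|^\gamma\le\eta\,\cM_R(D^2u)(x)+C\big(\cM_R(|f|^s)(x)\big)^{1/s}+CR^{-p}.
\]
\end{lemma}

Before proving it, we derive Theorem \ref{main}, by means of an absorption lemma that will be used again.

\begin{lemma}\label{absorb}
Let $1<q<\infty$. There exist $\eta_q,C>0$, depending on $d,\gamma,q$, with the following property. If $u\in C^2(\overline{B_2})$, $F\in L^q(B_2)$, $K\ge1$ and
\[
|Du(x)|^\gamma\le\eta_q\,\cM_R(D^2u)(x)+F(x)+KR^{-p}\qquad\text{whenever }B_R(x)\subset B_2,\ R\le1,
\]
then $\|D^2u\|_{L^q(B_1)}+\||Du|^\gamma\|_{L^q(B_1)}\le C\big(\|f\|_{L^q(B_2)}+\|F\|_{L^q(B_2)}+K\big)$.
\end{lemma}

\begin{proof}
Let $1\le a<b\le2$ and $c=(a+b)/2$. Apply the Calder\'on-Zygmund inequality to $u-\fint_{B_c}u$ times a cutoff function. By the inequalities of Poincar\'e and Young,
\begin{align*}
\|D^2u\|_{L^q(B_a)}&\le C\|\Delta u\|_{L^q(B_c)}+C(b-a)^{-2}\|Du\|_{L^q(B_c)}\\
&\le C\|f\|_{L^q(B_2)}+C\big\||Du|^\gamma\big\|_{L^q(B_c)}+C(b-a)^{-2p}.
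\end{align*}
The hypothesis with $R=(b-a)/2$ and the maximal theorem give
\[
\big\||Du|^\gamma\big\|_{L^q(B_c)}\le C\eta_q\|D^2u\|_{L^q(B_b)}+\|F\|_{L^q(B_2)}+CK(b-a)^{-p}.
\]
Hence, for $\eta_q$ small, the bounded function $\Phi(a)=\|D^2u\|_{L^q(B_a)}+\||Du|^\gamma\|_{L^q(B_a)}$ satisfies
\[
\Phi(a)\le\tfrac12\Phi(b)+C\big(\|f\|_{L^q(B_2)}+\|F\|_{L^q(B_2)}+K(b-a)^{-2p}\big).
\]
The usual iteration \cite[Lemma 6.1]{Giusti} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By scaling, it is enough to prove \eqref{loc} for $R=1$. Fix $s$ with $\max\{1,q_c\}<s<q$. By Lemma \ref{pointl} with $\eta=\eta_q$, Lemma \ref{absorb} applies with $K=C$ and $F=C(\cM(|f|^s\one_{B_2}))^{1/s}$. Since $q>s$, we have $\|F\|_{L^q}\le C\|f\|_{L^q(B_2)}$, and \eqref{loc} follows. Letting $R\to\infty$ gives the estimate on $\R^d$, because $d/q<p$. For periodic $u$, divide \eqref{loc} by $R^{d/q}$ and let $R\to\infty$.
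\end{proof}

The proof of Lemma \ref{pointl} takes three more lemmas. The first one is essentially known: the gradient bound is due to Lions \cite{Lions85}, and the case $s=q_c$ is handled as in \cite{K}.

\begin{lemma}\label{homog}
Let $s>1$, $s\ge q_c$, $\lambda\in\R$, and let $u\in W^{2,s}_{\rm loc}(\Omega)$ solve $\cH[u]=\lambda$ in an open set $\Omega$. Then $u\in C^3(\Omega)$. If $\lambda=0$, then $|Du(x)|\le C(d,\gamma)R^{1-p}$ whenever $B_R(x)\subset\Omega$. In particular, if $\lambda=0$ and $\Omega=\R^d$, then $u$ is constant.
\end{lemma}

\begin{proof}
Suppose first that $s=q_c$, so that $1<s<d$ and $|Du|^{\gamma-1}\in L^d_{\rm loc}$. Take a ball $B\Subset\Omega$, $\zeta\in C_c^\infty(B)$, and $b=|Du|^{\gamma-2}Du\,\one_B$. Then
\[
\Delta(\zeta u)=b\cdot D(\zeta u)+F,\qquad F=-\lambda\zeta+2D\zeta\cdot Du+u\Delta\zeta-u\,b\cdot D\zeta .
\]
By the Sobolev embedding, $F\in L^s\cap L^t$ for some $t=t(d,s)\in(s,d)$. If $B$ is small, so is $\|b\|_{L^d}$, and by the Hardy-Littlewood-Sobolev inequality $\phi\mapsto b\cdot(D\Gamma*\phi)$ is a contraction on both $L^s(\R^d)$ and $L^t(\R^d)$. The Neumann series gives $\Delta(\zeta u)\in L^t$. So we may assume $s>q_c$.

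If $q_c<s<d$, the equation gives $u\in W^{2,s_1}_{\rm loc}$ with $\frac1{s_1}=\gamma(\frac1s-\frac1d)$, that is, $\frac1{s_1}-\frac1{q_c}=\gamma(\frac1s-\frac1{q_c})$. After finitely many steps the exponent is at least $d$. Then $u\in W^{2,t}_{\rm loc}$ for all finite $t$, and $u\in C^3$ by Schauder theory.

For the gradient bound we may assume $x=0$, $R=1$ and $\overline{B_1}\subset\Omega$. The function $W=|Du|^2$ satisfies $\Delta W\ge\frac2dW^\gamma-\gamma W^{\frac{\gamma-1}2}|DW|$. Let $\zeta(y)=1-|y|^2$ and $X=\zeta W^{\frac{\gamma-1}2}$. At a positive maximum of $X$ in $B_1$ we have $|DW|\le CW/\zeta$ and $\Delta W\le CW/\zeta^2$. Hence $X^2\le C(1+X)$ at that point, and $X(0)\le C$.
\end{proof}

The second one is a version of Hedberg's argument \cite{Hed}.

\begin{lemma}\label{hedberg}
If $u\in C^2(\overline{B_R(x)})$ and $E_u(x,r)\le\eps$ for all $r\le R$, then
\[
|Du(x)|^\gamma\le2^\gamma\eps^{\gamma-1}\cM_R(D^2u)(x)+(2\eps)^\gamma R^{-p}.
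\]
\end{lemma}

\begin{proof}
Let $A=\cM_R(D^2u)(x)$. For $r\le R$,
\[
|Du(x)|\le\fint_{B_r(x)}|Du|+r\int_0^1\fint_{B_{tr}(x)}|D^2u|\,dt\le\eps r^{1-p}+rA .
\]
With $r=\min\{R,(\eps/A)^{1/p}\}$ this is at most $2\eps r^{1-p}$. Therefore $|Du(x)|^\gamma\le(2\eps)^\gamma\max\{R^{-p},A/\eps\}$.
\end{proof}

Lemma \ref{hedberg} and Lemma \ref{absorb} (rescaled, with $F=0$) have the following consequence.
\begin{itemize}
\item[(C)] Let $s>1$, $t_0>0$ and $2^\gamma\eps^{\gamma-1}\le\eta_s$. Let $v_n$ be $C^2$ functions such that $\cH[v_n]$ is bounded in $L^s(U)$, with $U$ open, and $E_{v_n}(y,t)\le\eps$ for all $y\in U$, $t\le t_0$. Then $D^2v_n$ and $|Dv_n|^\gamma$ are bounded in $L^s_{\rm loc}(U)$.
\end{itemize}
Under such bounds a subsequence of $Dv_n$ converges a.e. and in $L^\gamma_{\rm loc}(U)$, so one can pass to the limit in $\cH[v_n]$.

\begin{lemma}\label{small}
Let $s>1$, $s\ge q_c$ and $\eps>0$. There exists $\delta=\delta(d,\gamma,s,\eps)\in(0,1)$ such that, if $u\in C^2(\overline{B_1})$ and $\|f\|_{L^s(B_1)}\le\delta$, then
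\[
E_u(x,r)\le\eps\qquad\text{for all }x\in B_1,\ 0<r\le\delta(1-|x|).
\]
\end{lemma}

\begin{proof}
We may assume $2^\gamma\eps^{\gamma-1}\le\eta_s$. Suppose that the statement fails for $u_n$ and $\delta_n\to0$. The function $(x,\theta)\mapsto E_{u_n}(x,\theta(1-|x|))$, set equal to zero when the radius is zero, is continuous on $\overline{B_1}\times[0,1]$. So there is a smallest $\theta_n\in(0,\delta_n]$ at which its maximum over $x$ equals $\eps$. Let $x_n\in B_1$ be a maximum point, $r_n=\theta_n(1-|x_n|)$ and $v_n=(u_n)_{x_n,r_n}$.

If $|y|\le1/(2\theta_n)$, then $1-|x_n+r_ny|\ge(1-|x_n|)/2$. By the minimality of $\theta_n$,
\[
E_{v_n}(0,1)=\eps,\qquad E_{v_n}(y,t)\le\eps\quad\text{for }|y|\le\frac1{2\theta_n},\ t\le\frac12 .
\]
Moreover $\|\cH[v_n]\|_{L^s(B_{1/\theta_n})}\le r_n^{p-d/s}\delta_n\to0$, since $s\ge q_c$. By (C), up to additive constants and a subsequence, $v_n$ converges weakly in $W^{2,s}_{\rm loc}(\R^d)$ and strongly in $W^{1,\gamma}_{\rm loc}(\R^d)$. The limit $v$ satisfies $\cH[v]=0$ in $\R^d$ and $E_v(0,1)=\eps$, which contradicts Lemma \ref{homog}.
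\end{proof}

\begin{proof}[Proof of Lemma \ref{pointl}]
Choose $\eps$ with $2^\gamma\eps^{\gamma-1}=\eta$, and take $\delta$ from Lemma \ref{small}. Set
\[
A=\big(|B_1|\,\cM_R(|f|^s)(x)\big)^{1/s},\qquad\rho=\min\{R,(\delta/A)^{1/p}\}.
\]
Then $\|\cH[u_{x,\rho}]\|_{L^s(B_1)}\le\rho^pA\le\delta$, so $E_u(x,r)\le\eps$ for all $r\le\delta\rho$. Apply Lemma \ref{hedberg} with radius $\delta\rho$, and use $\rho^{-p}\le R^{-p}+A/\delta$.
\end{proof}

\section{Proof of the end-point theorem}

In this section $q_c>1$, that is, $1<p<d$. In particular $d\ge2$. By Young's inequality, for $z$ of class $C^2$ and $0\le\psi\in C_c^\infty$,
\begin{equation}\label{cacc}
\frac12\int\psi^p|Dz|^\gamma\le\int\psi^p\,\cH[z]+C\int|D\psi|^p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{end} {\rm(i)}]
Letting $R\to\infty$ in Lemma \ref{pointl} gives \eqref{point} with $s=q_c$. By interpolation, the maximal and the Calder\'on-Zygmund inequalities hold in $L^{q_c,\infty}(Q)$. Since $\cM$ is also of weak type $(1,1)$,
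\[
\big\||Du|^\gamma\big\|_{L^{q_c,\infty}}\le C\eta\|D^2u\|_{L^{q_c,\infty}}+C_\eta\|f\|_{L^{q_c}},\qquad
\|D^2u\|_{L^{q_c,\infty}}\le C\big\||Du|^\gamma\big\|_{L^{q_c,\infty}}+C\|f\|_{L^{q_c}} .
\]
It remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{end} {\rm(iv)}]
Let $\|m\|_{L^\sigma}=1$. For $\phi\in C_c^\infty$ with $\|\phi\|_{L^{q_c}}\le1$ we have $\|D\Gamma*\phi\|_{L^{\gamma q_c}}\le C$. Taking $z=t\,\Gamma*\phi$ in \eqref{Mstar} and the supremum over $\phi$, we find $I(m)\ge t-Ct^\gamma$ for all $t>0$. Thus $M_*>0$.

Let $c_p=(p-1)^{p-1}p^{-p}$, so that $\sup_{a\ge0}(aX-a^\gamma Y)=c_pX^pY^{1-p}$ for $X,Y>0$. If $\varphi\in C_c^\infty$, an integration by parts gives $I(|\varphi|^p)\le c_p\,p^p\int|D\varphi|^p$. Hence $M_*\le(p-1)^{p-1}S_p$.

For $\gamma\le2$ we argue on level sets, following Talenti \cite{Tal}. Mollification does not increase $I$, so we may take $m\in C_c^\infty$. For a regular value $t\in(0,\max m)$, let $P(t)$ be the area of $\{m=t\}$, and
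\[
X(t)=\int_{\{m=t\}}|Dm|,\qquad Y(t)=\int_{\{m=t\}}|Dm|^{\gamma-1},\qquad V(t)=|\{m>t\}| .
\]
Take $z=-\int_0^ma(t)\,dt$ with $a\ge0$ smooth. By the coarea formula, $I(m)\ge\int(aX-ta^\gamma Y)\,dt$. This extends to bounded measurable $a\ge0$. Using truncations of the pointwise maximizer, we obtain
\[
I(m)\ge c_p\int_0^{\max m}t^{1-p}X^pY^{1-p}\,dt .
\]
H\"older's inequality gives $Y\le X^{\gamma-1}P^{2-\gamma}$ (here $\gamma\le2$ is used) and $P^2\le X|V'|$ for a.e. $t$. Hence
\[
X^pY^{1-p}\ge X^{p-1}P^{2-p}\ge P^p|V'|^{1-p}\ge P_*^p|V'|^{1-p},
\]
where $P_*(t)$ is the perimeter of a ball of volume $V(t)$. The Schwarz rearrangement $m^*$ is Lipschitz, and $|Dm^*|=P_*/|V'|$ on $\{m^*=t\}$ for a.e. $t$. Therefore
\[
I(m)\ge c_p\int_{\{m^*>0\}}(m^*)^{1-p}|Dm^*|^p=(p-1)^{p-1}\int\big|D(m^*)^{1/p}\big|^p\ge(p-1)^{p-1}S_p\|m\|_{L^\sigma}.\qedhere
\]
\end{proof}

Part (ii) depends on a variant of \eqref{point} in which the exponent $s$ is lowered to $1$.

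\begin{lemma}\label{endl}
Let $\eta>0$, and let $u\in C^2(\R^d)$ be periodic and satisfy \eqref{hyp}. There exists a periodic function $G\ge0$ such that, with $C=C(d,\gamma,M,r_0,\eta)$,
\[
\|G\|_{L^{q_c}(Q)}\le C\|f\|_{L^{q_c}(Q)},\qquad|Du|^\gamma\le\eta\,\cM(D^2u)+C\,\cM(|f|+G).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{end} {\rm(ii)}]
Since $q_c>1$, Lemma \ref{endl} and the maximal theorem give
\[
\big\||Du|^\gamma\big\|_{L^{q_c}(Q)}\le C(d,\gamma)\,\eta\,\|D^2u\|_{L^{q_c}(Q)}+C\|f\|_{L^{q_c}(Q)} .
\]
We conclude by the Calder\'on-Zygmund inequality, taking $\eta$ small.
\end{proof}

The constant $M_*$ enters the proof of Lemma \ref{endl} through the next result. Its proof uses the adjoint equation, in the spirit of \cite{Evans,CGlip}.

\begin{lemma}\label{remov}
Let $M<M_*$, and let $u\in C^2(B_2\setminus\{0\})$ solve $\cH[u]=0$. Suppose that for every small $\rho>0$ there exists $w\in C^2(B_2)$ such that
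\[
w=u\ \text{ outside }B_\rho,\qquad\|\cH[w]^-\|_{L^{q_c}(B_2)}\le M .
\]
Then $u$ extends to a classical solution in $B_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{homog}, $|Du(x)|\le C|x|^{1-p}$ for $0<|x|\le1$. Since $p<d$, a cutoff at the origin shows that $u\in W^{1,\gamma}_{\rm loc}(B_2)$ and that $\cH[u]=0$ in $B_2$ in the sense of distributions.

Fix $R_0<1/4$ and $0\le\mu\in C_c^\infty(B_1\setminus\overline{B_{4R_0}})$. For small $\rho<R_0/2$ take $w$ as in the statement, and set $b=\gamma|Dw|^{\gamma-2}Dw$ and $\cL=-\Delta+b\cdot D$. Let $m\in H_0^1(B_1)$ solve
\[
-\Delta m-\dive(bm)=\mu .
\]
As $b$ is bounded, $\cL$ satisfies the maximum principle. Hence $m$ exists and is non-negative, and it is continuous; see \cite[Chapter 8]{GT}. The constants below do not depend on $\rho$ or $w$.

\smallskip
\emph{Step 1. There exists $\kappa>0$ such that}
\begin{equation}\label{decay}
\|m\|_{L^\sigma(B_\rho)}\le C(\rho/R_0)^\kappa R_0^{-p}\int_{B_1}m .
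\end{equation}
Let $2\rho\le R\le R_0$, $A=B_{2R}\setminus B_R$ and $\bar m=\inf_Am$. The field $J=Dm+bm$ is divergence free in $B_{4R}$, and $|b|\le C/R$ in $B_{4R}\setminus B_{R/2}$. Harnack's inequality and the interior $W^{1,p}$ estimate for $\Delta m=-\dive(bm)$ give
\[
\sup_Am\le C\bar m,\qquad\|J\|_{L^p(A)}\le C\bar mR^{\frac dp-1}.
\]
Take $0\le\chi\in C_c^\infty(B_{2R})$ with $\chi=1$ on $B_R$ and $|D\chi|\le C/R$. Let $v\in C^2(B_2)$, and let $v_A$ be its mean on $A$. Since $\int J\cdot D(\chi(v-v_A))=0$, Poincar\'e's inequality on $A$ yields
\begin{equation}\label{cut}
-\int\chi m\,\cL v=-\int m\,D\chi\cdot Dv+\int(v-v_A)\,J\cdot D\chi\le C\bar mR^{\frac dp-1}\|Dv\|_{L^\gamma(A)} .
\end{equation}
By convexity, every $z$ of class $C^2$ satisfies
\begin{equation}\label{conv}
\cH[z]\ge\cH[w]+\cL(z-w).
\end{equation}
We use \eqref{cut} with $v=z-w$, Young's inequality, and $\int_A|Dw|^\gamma\le CR^{d-p}$. This gives
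\[
-\int\chi m\,\cH[z]\le M\|\chi m\|_{L^\sigma}+\frac{\bar m}2\int_A|Dz|^\gamma+C\bar mR^{d-p}.
\]
Now let $0\le\psi\in C_c^\infty(B_{4R})$ with $\psi=1$ on $B_{2R}$ and $|D\psi|\le C/R$. Add $\bar m$ times \eqref{cacc} to cancel the term in $Dz$, and take the supremum over $z$:
\[
M_*\|\chi m\|_{L^\sigma}\le I(\chi m+\bar m\psi^p)\le M\|\chi m\|_{L^\sigma}+C\bar mR^{d-p}.
\]
Since $M<M_*$ and $|A|^{1/\sigma}=cR^{d-p}$, we obtain
\begin{equation}\label{hole}
\|m\|_{L^\sigma(B_R)}\le C\bar mR^{d-p}\le C\|m\|_{L^\sigma(B_{2R}\setminus B_R)} .
\end{equation}
By hole filling, $\int_{B_R}m^\sigma\le\vartheta\int_{B_{2R}}m^\sigma$ with $\vartheta=\vartheta(d,\gamma,M)<1$. We iterate this over $R=2^{-j}R_0\ge2\rho$, and use the first inequality of \eqref{hole} at $R=R_0$. This proves \eqref{decay}.

\smallskip
\emph{Step 2. If $\phi\in C^2(\overline{B_1})$, $\cH[\phi]\le0$ and $\phi\le u$ on $\partial B_1$, then $\phi\le u$ in $B_1\setminus\{0\}$.}
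We may assume $\cH[\phi]\le-c<0$. Indeed $\cH[|x|^2/2]\le-1$ in $B_1$, so one can work with $(1-c)\phi+c(|x|^2/2-k)$, for a large constant $k$, and let $c\to0$.

Let $v_0\in H_0^1(B_1)$ solve $\cL v_0=\cL(w-\phi)$. By the maximum principle, $w-\phi\ge v_0$. Since $\cH[w]=0$ outside $B_\rho$, \eqref{conv} gives
\[
\int\mu(u-\phi)=\int\mu(w-\phi)\ge\int\mu v_0=\int m\,\cL(w-\phi)\ge c\int_{B_1}m-M\|m\|_{L^\sigma(B_\rho)} .
\]
By \eqref{decay}, the right-hand side is non-negative when $\rho$ is small. As $R_0$ and $\mu$ are arbitrary, the claim follows.

\smallskip
\emph{Step 3.} By Jensen's inequality, the mollifications $u^t$ of $u$ satisfy $\cH[u^t]\le0$. For $|y|\le1/4$, apply Step 2 to $\phi=u^t(\cdot+y)-\max_{\partial B_1}(u^t(\cdot+y)-u)$ and let $t\to0$. Since $u$ is $C^2$ away from the origin,
\[
u(x+y)-u(x)\le\max_{\partial B_1}\big(u(\cdot+y)-u\big)\le C|y|\qquad\text{for }x\in B_1\setminus\{0,-y\}.
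\]
So $Du$, and hence $\Delta u$, is bounded in $B_1$. Then $u\in W^{2,s}_{\rm loc}(B_2)$ for all finite $s$, and Lemma \ref{homog} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{endl}]
Fix $\eps$ with $2^\gamma\eps^{\gamma-1}=\min\{\eta,\eta_{q_c}\}$, and take $\delta$ from Lemma \ref{small} with $s=q_c$. Consider the dyadic cubes $P\subset\R^d$ with side $\ell(P)\le1$. Call $P$ \emph{heavy} if $\int_P|f|^{q_c}\ge2^{-d-1}\delta^{q_c}$, and \emph{branching} if at least two of its $2^d$ children are heavy. Define
\[
G=\sup_{P\text{ branching}}\ell(P)^{-p}\one_P,
\]
with $G=0$ if there is no such cube. The heavy cubes in $[0,1)^d$ form a finite tree. Its leaves are disjoint, and are at least as many as the branching cubes. Since $pq_c=d$,
\[
\int_QG^{q_c}\le\#\{P\subset[0,1)^d\text{ branching}\}\le2^{d+1}\delta^{-q_c}\int_Q|f|^{q_c}.
\]
By Lemma \ref{hedberg}, it remains to find $\Lambda=\Lambda(d,\gamma,M,r_0,\eta)$ such that
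\begin{equation}\label{claim}
E_u(x,r)>\eps\quad\Longrightarrow\quad r^{-p}\le\Lambda\,\cM(|f|+G)(x).
\end{equation}
For $r\ge1$ this follows from periodicity, because
\[
E_u(x,r)^\gamma\le Cr^p\int_Q|Du|^\gamma=Cr^p\int_Qf\le Cr^p\cM f(x).
\]
Suppose that no $\Lambda$ works for $r<1$. Then there are $u_n$ satisfying \eqref{hyp}, points $x_n$ and radii $r_n<1$ with $E_{u_n}(x_n,r_n)>\eps$ and $r_n^p\cM(|f_n|+G_n)(x_n)\to0$. Let $v_n$ be $(u_n)_{x_n,r_n}$ minus its mean on $B_1$, and set $g_n=\cH[v_n]$ and $\tilde G_n=r_n^pG_n(x_n+r_n\cdot)$. Then
\[
E_{v_n}(0,1)>\eps,\qquad g_n,\tilde G_n\to0\ \text{ in }L^1_{\rm loc}(\R^d),\qquad\sup_y\|g_n^-\|_{L^{q_c}(B_{r_0}(y))}\le M .
\]
By \eqref{cacc}, $v_n$ is bounded in $W^{1,\gamma}_{\rm loc}(\R^d)$. We pass to a subsequence along which $v_n$ has a weak limit $v$, and $\|g_n\|_{L^{q_c}(B)}$ has a limit in $[0,\infty]$ for every open ball $B$ with rational center and radius. Let $\Sigma$ be the complement of the union of those balls for which this limit is less than $\delta$.

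\smallskip
\emph{Step 1. $\Sigma$ is locally finite.}
Transport the dyadic cubes by the change of variables $x=x_n+r_ny$, and say that a cube is of generation $j\ge0$ if its new side lies in $[2^{-j},2^{1-j})$. Fix $R$ and $j$. A branching cube of generation at most $j$ contributes at least $2^{-j(d-p)}$ to the integral of $\tilde G_n$. So, for $n$ large, no such cube meets $B_R$. Each cube of generation $0$ then contains at most one heavy cube of generation $j$ that meets $B_R$, since the smallest common ancestor of two of them would be branching. Thus at most $N_R$ heavy cubes of generation $j$ meet $B_R$, where $N_R$ depends only on $R$ and $d$.

Each $y\in\Sigma\cap B_R$ lies in a rational ball $B\subset B_R$ of diameter less than $2^{-j}$, and $\int_B|g_n|^{q_c}\ge\delta^{q_c}/2$ for $n$ large. This ball meets at most $2^d$ cubes of generation $j$, so one of them is heavy. For finitely many distinct points $y$ and $j$ large, these heavy cubes are distinct. Hence $\#(\Sigma\cap B_R)\le N_R$.

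\smallskip
\emph{Step 2. The limit equation.}
If $y\notin\Sigma$, then $\|g_n\|_{L^{q_c}(B_t(y))}\le\delta$ for some $t>0$ and all large $n$. By Lemma \ref{small} (rescaled) and (C), $D^2v_n$ and $|Dv_n|^\gamma$ are bounded in $L^{q_c}_{\rm loc}(\R^d\setminus\Sigma)$. So $\cH[v]=0$ in $\R^d\setminus\Sigma$, in the classical sense by Lemma \ref{homog}. Along a subsequence $Dv_n\to Dv$ a.e., hence in $L^1_{\rm loc}(\R^d)$ by the $L^\gamma$ bound. Therefore $E_v(0,1)\ge\eps$.

\smallskip
\emph{Step 3. The points of $\Sigma$ are removable.}
Consider one of them and, for this step, translate it to the origin. Let $\rho<r_0$ be such that $\overline{B_\rho}\cap\Sigma=\{0\}$. The functions
\[
e_n=|D^2v_n|+|Dv_n|^\gamma+|D^2v|+|Dv|^\gamma
\]
satisfy $\int_{B_\rho\setminus B_{\rho/2}}e_n^{q_c}\le K$, with $K$ independent of $n$. Split $B_\rho\setminus B_{\rho/2}$ into $N$ concentric annuli. One of them, $A=B_{\rho_2}\setminus B_{\rho_1}$, satisfies $\int_Ae_n^{q_c}\le K/N$ for infinitely many $n$. Take $\chi\in C_c^\infty(B_{\rho_2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\rho_1}$, and set $w_n=\chi v_n+(1-\chi)v$. Then $\cH[w_n]=g_n$ in $B_{\rho_1}$ and $w_n=v$ outside $B_{\rho_2}$. On $A$,
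\[
|\cH[w_n]|\le C(d,\gamma)\,e_n+C_\chi\big(|v_n-v|+|Dv_n-Dv|+|v_n-v|^\gamma\big).
\]
The last bracket tends to zero in $L^{q_c}(A)$ by Rellich's theorem, as $v_n$ is bounded in $W^{2,q_c}(A)\cap W^{1,\gamma q_c}(A)$. Choosing first $N$ and then $n$ large, we get $\|\cH[w_n]^-\|_{L^{q_c}(B_\rho)}\le(M+M_*)/2$. Since $\rho$ is arbitrarily small, Lemma \ref{remov} applies after a rescaling.

Thus $v$ is a classical solution in all of $\R^d$, and it is constant by Lemma \ref{homog}. This contradicts $E_v(0,1)\ge\eps$ and proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{end} {\rm(iii)}]
Suppose, on the contrary, that for some $K$ and all periodic $u\in C^2$,
\begin{equation}\label{absurd}
\|\cH[u]\|_{L^{q_c}(Q)}\le M_*\quad\Longrightarrow\quad\big\||Du|^\gamma\big\|_{L^{q_c}(Q)}\le K .
\end{equation}
We recall the classical ergodic problem: for $h$ smooth and periodic, there is a unique $\lambda\in\R$ such that $\cH[u]=\lambda+h$ has a periodic solution $u\in C^2$. By the maximum principle, $\lambda$ is $1$-Lipschitz in $h$ for the uniform norm, and $\lambda=0$ for $h=0$. (Existence also follows from Theorem \ref{main} with $q>d$ and the Leray-Schauder theorem.)

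\smallskip
\emph{Step 1. Almost optimal functions $z$ in \eqref{Mstar}.}
Let $g\in C_c^\infty(\R^d)$ with $\eta:=M_*-\|g\|_{L^{q_c}}>0$. For small $t$, let $g_t$ be the periodic function equal to $t^{-p}g(\cdot/t)$ on $Q$. For $\tau\in[0,1]$, let $\lambda_t(\tau)$ be the constant associated with $h=-\tau g_t$.

We claim that $|\lambda_t(1)|<\eta$ for small $t$. Otherwise, along a sequence $t\to0$ there are $\tau_t\in[0,1]$ with $|\lambda_t(\tau_t)|=\eta$. By \eqref{absurd}, the corresponding solutions with zero mean are bounded in $W^{2,q_c}(Q)$. Since $g_t\to0$ in $L^1(Q)$, a subsequence converges to a periodic solution of $\cH[u]=\pm\eta$, which is classical by Lemma \ref{homog}. Evaluating the equation at a minimum or at a maximum of $u$ gives a contradiction.

So \eqref{absurd} applies to the solution $u$ for $\tau=1$, and $z=u_{0,t}$ satisfies
\[
|\cH[z]+g|\le M_*t^p\ \text{ in }t^{-1}Q,\qquad\big\||Dz|^\gamma\big\|_{L^{q_c}(t^{-1}Q)}\le K .
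\]
Take $0\le m_n\in C_c$ with $\|m_n\|_{L^\sigma}=1$ and $I(m_n)\to M_*$. Take $g_n\in C_c^\infty$ with $\|g_n\|_{L^{q_c}}<M_*$ and $\int g_nm_n\to M_*$. Choosing $t$ small for each $n$, we obtain $z_n\in C^2(\R^d)$ such that
\[
I(m_n)+\int m_n\cH[z_n]\to0,\qquad\big\||Dz_n|^\gamma\big\|_{L^{q_c}(\{m_n>0\})}\le K .
\]
In particular, $b_n=\gamma|Dz_n|^{\gamma-2}Dz_n\one_{\{m_n>0\}}$ is bounded in $L^d(\R^d)$.

\smallskip
\emph{Step 2. A limiting Fokker-Planck equation.}
Let $\phi\in C_c^\infty$ with $\|\phi\|_{L^{q_c}}\le1$, let $v=\Gamma*\phi$ and $|\tau|\le1$. Recall that $\||Dv|^\gamma\|_{L^{q_c}}\le C$. By Taylor's formula and H\"older's inequality,
\[
I(m_n)\ge-\int m_n\cH[z_n+\tau v]\ge-\int m_n\cH[z_n]+\tau\int m_n(\phi-b_n\cdot Dv)-C|\tau|^{\min\{2,\gamma\}} .
\]
As $\tau$ is arbitrary, $\int m_n(\phi-b_n\cdot Dv)\to0$ uniformly in $\phi$. In terms of $T_bm:=-\sum_i\partial_i\Gamma*(b^im)$, this says that
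\begin{equation}\label{approx}
m_n-T_{b_n}m_n\to0\quad\text{in }L^\sigma(\R^d).
\end{equation}
Define $\beta\in(1,d)$ by $\frac1\beta=\frac1\sigma+\frac1d$. The sequence $T_{b_n}m_n$ is bounded in the homogeneous space $\dot W^{1,\beta}(\R^d)$, and does not tend to zero in the critical space $L^\sigma$. By \cite{Sol}, any such sequence has a subsequence that converges weakly to some $m\ne0$ after suitable translations and norm-preserving dilations. We apply the same changes of variables to $m_n$ and $b_n$, normalized so as to preserve their $L^\sigma$ and $L^d$ norms. They preserve \eqref{approx}.

Let $d'=d/(d-1)$, and note that $d'<\sigma$. By Rellich's theorem and \eqref{approx}, $m_n\to m$ in $L^{d'}_{\rm loc}$. Along a subsequence $b_n\rightharpoonup b$ in $L^d$, and so $b_nm_n\rightharpoonup bm$ in $L^\beta$. Therefore
\[
0\le m\in L^\sigma,\qquad Dm\in L^\beta,\qquad m=T_bm,\qquad\dive(Dm+bm)=0\ \text{ in }\R^d .
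\]

\smallskip
\emph{Step 3. These conditions force $m=0$,} which is the desired contradiction.

Let $d\ge3$. Suppose that $m\in L^t$, and that $t,t_1\in(d',\infty)$ satisfy $\frac1{t_1}\ge\frac1t-\frac1d$. Write $b=b'+b''$, where $b'$ is bounded with compact support, and $\|b''\|_{L^d}$ is so small that $T_{b''}$ is a contraction on $L^t$ and on $L^{t_1}$. Then $T_{b'}m\in L^t\cap L^{t_1}$, and $m=\sum_{j\ge0}T_{b''}^jT_{b'}m\in L^{t_1}$. After finitely many steps $m\in L^{2d/(d-2)}$, so that $bm$ and $Dm$ belong to $L^2$. In the spirit of \cite{BM}, we test the equation with $m^{(k)}=\min\{m,k\}$, and use Sobolev's inequality:
\[
\|Dm^{(k)}\|_{L^2}^2\le C\|b\|_{L^d(\{0<m<k\})}\|Dm^{(k)}\|_{L^2}^2 .
\]
The norm of $b$ here tends to zero as $k\downarrow0$. So $m^{(k)}=0$ for some $k>0$, that is, $m=0$.

Let $d=2$. Then $Dm+bm=(\partial_2\psi,-\partial_1\psi)$ for some $\psi\in L^\sigma$, and $W=m+i\psi\in L^\sigma(\R^2)$ solves
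\[
\bar\partial W=-\tfrac14(b^1+ib^2)(W+\overline W).
\]
By the Liouville theorem of Brown and Uhlmann \cite[Section 3]{BU}, a solution $W\in L^\sigma\cap L^2_{\rm loc}$, $1\le\sigma<\infty$, of $\bar\partial W=a_1W+a_2\overline W$ with $a_1,a_2\in L^2(\R^2)$ vanishes identically. Since $\sigma>2$, it applies, and $m=0$.
\end{proof}

\section{Further remarks}

\begin{rem}\label{opt}\textit{The range of $q$ and the growth of the constant.}
Let $q_c>1$. The function
\[
\omega(r)=\Big(\frac r{d-p}+r^{(d-1)(\gamma-1)}\Big)^{1-p}
\]
solves $\omega'+(d-1)\omega/r=\omega^\gamma$. It is comparable to $r^{1-p}$ for $r\le1$, and to $r^{1-d}$ for $r\ge1$. Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $t<1/4$ and $L>1$, let $u$ be radial with $u'(r)=\chi(r/t)(1-\chi(r/L))\omega(r)$. Then
\[
\int_{\R^d}|\cH[u]|^q\le C\big(t^{d-pq}+L^{d-dq}\big),\qquad|Du|^\gamma\ge c|x|^{-p}\ \text{ for }2t<|x|<1 .
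\]
Since $Du$ has compact support, $u$ can be rescaled into $Q$ and extended periodically. This does not change the ratio $\||Du|^\gamma\|_{L^q}/\|\cH[u]\|_{L^q}$. Letting $t\to0$ and $L\to\infty$, we see that for $1<q<q_c$ both \eqref{lin} and its weak-type version fail.

For $q_c<q\le q_c+1$, the same limit shows that the best constant in \eqref{lin} is at least $c(q-q_c)^{-1/q}$. Conversely, the maximal theorem gives $\|(\cM(|f|^{q_c}))^{1/q_c}\|_{L^q}\le C(q-q_c)^{-1/q}\|f\|_{L^q}$, and \eqref{point} with $s=q_c$ yields the matching upper bound. So the best constant is comparable to $(q-q_c)^{-1/q_c}$ as $q\downarrow q_c$.
\end{rem}

\begin{rem}\label{visc}\textit{Vanishing viscosity and other Hamiltonians.}
Let $\max\{1,q_c\}<q<\infty$, $\nu>0$ and $a\ne0$. Multiplying $u$ by a suitable constant, we deduce from Theorem \ref{main} that periodic $W^{2,q}$ solutions to $-\nu\Delta u+a|Du|^\gamma=f$ satisfy
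\[
\nu\|D^2u\|_{L^q(Q)}+|a|\,\big\||Du|^\gamma\big\|_{L^q(Q)}\le C\|f\|_{L^q(Q)},
\]
with $C=C(d,\gamma,q)$ independent of $\nu$ and $a$. Being linear, this estimate is stable under perturbations. It holds for $-\nu\Delta u+H(x,Du)=f$, with right-hand side $2C\||f|+g\|_{L^q(Q)}$, whenever
\[
\big|H(x,\xi)-a|\xi|^\gamma\big|\le\frac{|a|}{2C}|\xi|^\gamma+g(x).
\]
No convexity in $\xi$ and no continuity in $x$ are needed.
\end{rem}

\begin{rem}\label{par}\textit{The parabolic problem.}
Bounds of type \eqref{max} are known for time-dependent equations, see \cite{Cpar,KZ}, and \cite{G26} asks for a linear version. For every $d\ge1$, $\gamma>1$ and $1\le q<\infty$, the inequality
\[
\big\||Du|^\gamma\big\|_{L^q(Q\times(0,1))}\le C\,\big\|\partial_tu-\Delta u+|Du|^\gamma\big\|_{L^q(Q\times(0,1))}
\]
is false in the class of smooth $u$, periodic in $x$, with $u(\cdot,0)=0$. Indeed, the Lipschitz function $-(t-\dist(x_1,\mathbb Z))^+$ is a well-known a.e. solution to $\partial_tw+|Dw|^\gamma=0$. Its mollifications $w$ vanish for $t\le-1$. In $L^q(Q\times(-1,1))$, they make $\partial_tw+|Dw|^\gamma$ arbitrarily small, while $|Dw|^\gamma$ stays away from zero. Test the inequality with $u(x,t)=L\,w(x,1+L^{\gamma-1}(t-1))$ and let $L\to\infty$. The Laplacian is of lower order, and we get $\||Dw|^\gamma\|_{L^q}\le C\|\partial_tw+|Dw|^\gamma\|_{L^q}$, a contradiction.
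\end{rem}

\end{document}
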